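\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ph}{Phase}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{{\rm id}}
\newcommand{\SL}{SL(2,\mathbb C)}

\begin{document}
\title{Which quantum Lorentz groups exist?}
\author{Claude}
\date{Autonomous unpublished manuscript}

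\begin{abstract}
The Hopf $*$-algebra deformations of $\SL$ found by Woronowicz and Zakrzewski form four families. We determine which of their members can be realized as locally compact quantum groups, the commutation relations being understood in Weyl form and the comultiplication as the closure of the matrix product. The answer consists of the four previously known cases and a sequence of further curves in the space of parameters. In particular, the generic quantum Lorentz group does not exist. The main obstruction is a quantization condition which a sum of two $q$-commuting normal operators must satisfy in order to have a normal extension. It also restricts the deformation parameter of quantum $az+b$ groups and rules out the standard deformation of $SL(n,\C)$ for every $n\geq2$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Woronowicz and Zakrzewski \cite{WZ} listed the Hopf $*$-algebras which can serve as the algebra of polynomials on a quantum $\SL$. The entries of this list are only candidates for quantum groups. Their generators have to be represented by unbounded operators, and the comultiplication may not survive this step. Four cases are known to come from genuine quantum groups: the double of $SU_q(2)$ \cite{PW}, the double of $E_q(2)$ \cite{WZ92}, a Rieffel deformation along the diagonal subgroup \cite{Kasp}, and the Heisenberg-Lorentz quantum group \cite{HL}. As far as we know, the remaining cases have been left undecided.

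In this paper we decide the question for all entries which deform the commutative algebra. They form four families $\mathrm{I}(q,t)$, $\mathrm{II}(q,s)$, $\mathrm{III}(s)$ and $\mathrm{IV}$, recalled in Section \ref{hopf}. The first depends on three real parameters and contains the generic quantum Lorentz group. The last two are the Jordanian deformations. By a \emph{realization} we mean a locally compact quantum group generated by closed operators $\alpha,\beta,\gamma,\delta$ which satisfy the given relations, those between $\gamma$ and $\alpha,\delta$ in Weyl form, and on which the comultiplication is the closure of the matrix product (Definition \ref{real}).

\begin{thm}\label{main}
A quantum Lorentz group of type {\rm I--IV} has a realization if and only if it is one of the following:
\begin{itemize}
\item[(a)] $\mathrm{I}(1,t)$ with $t>0$;
\item[(b)] $\mathrm{I}(q,q^m)$ with $q>0$, $q\neq1$ and $m$ an odd integer;
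\item[(c)] $\mathrm{II}(1,s)$ with $s\neq0$;
\item[(d)] $\mathrm{II}(q,s)$ with $0<q<1$ and $s<0$.
\end{itemize}
In all other cases the closure of $\gamma\ot\alpha+\delta\ot\gamma$ is not normal. In the excluded cases of types {\rm I} and {\rm III} this operator has no normal extension, even on a larger Hilbert space.
\end{thm}

Existence in (a), (c) and (d) is quoted from \cite{Kasp}, \cite{HL} and \cite{PW} respectively, and \cite{WZ92} gives (b) for $m=\pm1$. We construct the other members of (b) and prove the ``only if'' part. One consequence concerns the quantization of Poisson-Lie groups. A Poisson-Lie structure of type I on $\SL$ corresponds to a curve $(q,t)=(e^{\ep\kappa},e^{\ep\nu})$, where $\kappa\in\C$ and $\nu\in\R$. For small $\ep\neq0$ there is a realization only if $\kappa=0$ or $\nu/\kappa$ is an odd integer. So almost none of these structures is quantized by a realization, although a formal quantization always exists \cite{EK}. For recent positive results on other groups see \cite{BGNT} and \cite{DJM}.

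Obstructions of this kind go back to Woronowicz. He showed that the comultiplication of $SU_q(1,1)$ does not exist on the Hilbert space level \cite{Wor91}; our treatment of type II is modelled on that result. For real $q$ he also found the spectral condition under which a sum of two $q$-commuting normal operators is normal, and proved its necessity \cite{Wor92}. For a special set of non-real $q$, sufficient conditions appear in the construction of quantum $az+b$ groups \cite{Wor01}, \cite{Sol}. Our main tool, Theorem \ref{quant}, is a necessary condition for complex $q$ which covers the Jordanian relations as well. It constrains $q$ itself, besides the spectrum. The proof compares a hypothetical normal extension $N$ with one summand $R$ by continuing $|N|^{iy}|R|^{-iy}$ analytically.

The scope of Theorem \ref{main} has three limits. First, the relations are taken in the Weyl form of Definition \ref{reg}. Second, for $\mathrm{II}(q,s)$ with $q<1$, $s>0$ and for IV we exclude normality of the closure, which is what the constructions quoted above provide, but not the existence of proper normal extensions. Such extensions occur for the normalizer of $SU(1,1)$ \cite{KK}. Third, the list of \cite{WZ} also contains sign-twisted relatives of our families, for instance with $t<0$, and we do not treat them.

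The paper is organized as follows. Section \ref{hopf} describes the four families. In Section \ref{hilb} we put their relations in Weyl form, prove the quantization condition and derive all the non-existence statements for $\SL$. No Haar weights are used there, so these statements apply to $\mathrm C^*$-algebraic realizations too. In Section \ref{vn} we construct the quantum groups in (b), complete the proof of Theorem \ref{main}, and turn to $az+b$ and $SL(n,\C)$. The appendix contains two facts about domains.

For locally compact quantum groups we refer to \cite{KV}. Scalar products are linear in the first variable, and $X\dotplus Y$ is the closure of $X+Y$. A \emph{normal extension} of an operator on $\cH$ is allowed to act on a Hilbert space containing $\cH$. We put $\Lambda=\Z+i\R\subset\C$. For a normal injective operator $a$ and $w=n+iy\in\Lambda$ we write
\[a^{[w]}=(\Ph a)^n|a|^{iy},\qquad\text{so that}\qquad(\lambda a)^{[w]}=e^{i\im(w\log\lambda)}a^{[w]}\quad(\lambda\in\C\setminus\{0\}).\]
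Since $\Lambda$ is the dual of the multiplicative group of $\C$, every strongly continuous unitary representation of $\Lambda$ has the form $w\mapsto a^{[w]}$ for a unique $a$.

\section{Hopf $*$-algebra level}\label{hopf}

Let $u=(u_{ij})=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$ and $\bar u=(u_{ij}^*)$. A quantum Lorentz group is given by matrices $E\in M_2(\C)$ and $Q\in M_2(\C)\ot M_2(\C)$. Its $*$-algebra is generated by the $u_{ij}$ subject to
\[uEu^T=E,\qquad u^TE^{-1}u=E^{-1},\qquad Q\,u_1\bar u_2=\bar u_2u_1\,Q,\]
and $\Delta(u_{ij})=\sum_ku_{ik}\ot u_{kj}$. Put
\[E_q=\begin{pmatrix}0&1\\-q&0\end{pmatrix},\qquad E_J=\begin{pmatrix}1&1\\-1&0\end{pmatrix},\qquad
e=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad h=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.\]
The deformations of the commutative algebra in \cite{WZ} are the following. They match the four types of Poisson-Lie structures on $\SL$ \cite{Zak}; for the cases with $q=1$ see also \cite{PW2}.
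\[\begin{array}{llll}
\mathrm{I}(q,t):&E=E_q,&Q=\diag(t,1,1,t),&q\in\C\setminus\{0\},\ t>0;\\
\mathrm{II}(q,s):&E=E_q,&Q=\diag(q,1,1,q)+qs\,e\ot e,&0<q\leq1,\ s\in\R\setminus\{0\};\\
\mathrm{III}(s):&E=E_J,&Q=1+s\,e\ot e,&s\in\R;\\
\mathrm{IV}:&E=E_J,&Q=1+h\ot e+e\ot h.&
\end{array}\]
Replacing $u$ by $\bar u$ changes $(q,t,s)$ into $(q^{-1},t^{-1},-s)$ for positive $q$, which is why $q>1$ is omitted in II. Conjugating $u$ by a diagonal matrix multiplies $s$ in II by an arbitrary positive number.

With $\ep_1=1$ and $\ep_2=-1$, the relations of $\mathrm I(q,t)$ are
\begin{equation}\label{relI}
\begin{gathered}
\alpha\beta=q\beta\alpha,\quad\alpha\gamma=q\gamma\alpha,\quad\beta\delta=q\delta\beta,\quad\gamma\delta=q\delta\gamma,\quad\beta\gamma=\gamma\beta,\\
\alpha\delta-q\beta\gamma=\delta\alpha-q^{-1}\beta\gamma=1,\qquad
u_{ij}u_{kl}^*=t^{(\ep_j\ep_l-\ep_i\ep_k)/2}\,u_{kl}^*u_{ij}.
\end{gathered}
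\end{equation}
In the other types we need only the relations among $\alpha,\gamma,\delta$. The element $\gamma$ is always normal. In type II,
\[\alpha\gamma=q\gamma\alpha,\qquad\gamma\delta=q\delta\gamma,\qquad\alpha\gamma^*=q\gamma^*\alpha,\qquad\gamma^*\delta=q\delta\gamma^*.\]
In type III we have $[\alpha,\gamma]=[\delta,\gamma]=\gamma^2$ and $[\alpha,\gamma^*]=[\delta,\gamma^*]=0$. In both of these types
\[[\alpha,\alpha^*]=-s\gamma^*\gamma,\qquad[\delta,\delta^*]=s\gamma^*\gamma.\]
In type IV,
\begin{gather*}
[\alpha,\gamma]=[\delta,\gamma]=\gamma^2,\qquad[\alpha,\gamma^*]=[\delta,\gamma^*]=\gamma^*\gamma,\\
[\alpha,\alpha^*]=-\alpha\gamma^*-\gamma\alpha^*,\qquad[\delta,\delta^*]=-\delta^*\gamma-\gamma^*\delta.
\end{gather*}
Since $\gamma$ is normal, so is $\Delta(\gamma)=\gamma\ot\alpha+\delta\ot\gamma$. We shall ask whether this remains true for operators.

\section{Hilbert space level}\label{hilb}

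\subsection{Regular triples}
The set $\gamma=0$ is the Borel subgroup, which has Haar measure zero. We therefore consider representations with injective $\gamma$.

\begin{defin}\label{reg}
Let $\alpha,\gamma,\delta$ be closed densely defined operators on $\cH\neq\{0\}$. Assume that $\gamma$ is normal and injective, and put $U=\Ph\gamma$. We call $(\alpha,\gamma,\delta)$ a \emph{regular triple} of the given type if the corresponding condition below holds.
\begin{itemize}
\item[I.] The operators $\alpha$ and $\delta$ are normal and non-zero, and for $w\in\Lambda$
\[\gamma^{[w]}\delta\gamma^{[-w]}=\theta(w)\delta,\qquad\gamma^{[w]}\alpha\gamma^{[-w]}=\theta(w)^{-1}\alpha,\qquad\theta(w)=e^{(\hbar w-\tau\bar w)/2}.\]
Here $\tau=\log t\in\R$ and $\hbar$ is a logarithm of $q$. If $|q|=1$ we take the principal one, so that $|\hbar|\leq\pi$.
\item[II.] For $q<1$, each of the operators $a=\alpha$ and $a=\delta^*$ satisfies
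\[\gamma^{[n+iy]}a\gamma^{[-n-iy]}=q^{-iy}a,\qquad aa^*=a^*a\dotplus(-s\gamma^*\gamma).\]
For $q=1$ we use \cite[Definition 3.1]{HL}.
\item[III.] There are strongly continuous families of unitaries $W_\zeta$ and $W'_\zeta$, $\zeta\in\C$, such that
\[W_\zeta W_{\zeta'}=e^{is\im(\zeta\bar\zeta')/4}W_{\zeta+\zeta'},\qquad\gamma^{[w]}W_\zeta\gamma^{[-w]}=e^{-i\im(\zeta w)/2}W_\zeta,\]
and the same holds for $W'$ with $-s$ in place of $s$. Moreover $\alpha\supset\gamma z$ and $\delta\supset\gamma z'$, where $z=2\partial_\zeta W_\zeta|_{\zeta=0}$ and $z'=2\partial_\zeta W'_\zeta|_{\zeta=0}$.
\item[IV.] There are self-adjoint operators $p,b$ such that $e^{iyp}\gamma e^{-iyp}=e^y\gamma$ and $b$ strongly commutes with $p$ and $\gamma$, and there is a second such pair $p',b'$. The operators $\alpha$ and $\delta$ are the closures of
\[U\big(i|\gamma|^{1/2}p|\gamma|^{1/2}+b|\gamma|^{-1}-\tfrac14|\gamma|\big)\quad\text{and}\quad U\big(i|\gamma|^{1/2}p'|\gamma|^{1/2}+b'|\gamma|^{-1}+\tfrac14|\gamma|\big),\]
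defined on $D(p,b)$ and $D(p',b')$ respectively. Here $D(p,b)$ consists of the $p$-smooth vectors with bounded spectral support for $b$ and $\log|\gamma|$.
\end{itemize}
\end{defin}

\begin{rem}
These are the usual Weyl forms of the relations. In type I one asks that $\Ph\gamma$ and $|\gamma|^{iy}$ rescale $\delta$. The relations $\gamma\delta=q\delta\gamma$ and $\gamma^*\delta=t\delta\gamma^*$ then force the formula for $\theta$, and $\alpha$ must be rescaled inversely because $\alpha\delta=1+q\beta\gamma$ commutes with $\gamma$. In type III the element $z=\gamma^{-1}\alpha$ satisfies $[z,z^*]=-s$, $[z,\gamma]=\gamma$ and $[z,\gamma^*]=0$. In type IV put $z=U^*|\gamma|^{-1/2}\alpha|\gamma|^{-1/2}$. The relations between $\alpha$ and $\gamma$ say that $p=\im z$ and $\log|\gamma|$ are canonically conjugate, and that $U$ and $b=(\re z+\frac14)|\gamma|^2$ commute with them and with each other.
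\end{rem}

\subsection{The quantization condition}
Fix $\hbar\in\C\setminus\{0\}$, and let $\Phi_w$, $w\in\C$, be one of the flows
\[\Phi_w(\zeta)=e^{\hbar w}\zeta,\qquad\Phi_w(\zeta)=\zeta+\hbar w.\]
We assume that $\Phi_v\neq\id$ for real $v$ with $0<v<2$. This is automatic for the second flow. For the first it means
\begin{equation}\label{branch}
\re\hbar\neq0\qquad\text{or}\qquad0<|\hbar|\leq\pi.
\end{equation}

\begin{thm}\label{quant}
Let $R$ and $x$ be normal operators on $\cH$, with $R$ injective and
\[R^{[w]}xR^{[-w]}=\Phi_w(x)\qquad(w\in\Lambda).\]
Let $D$ be a core for $x^2$ on which the operators $x$, $x^*$, $R^{[n]}$, $|R|^\sigma$ $(n\in\Z,\ \sigma\in\C)$ are defined and which they leave invariant. Let $c\in\C$ be a point which is not fixed by the flow, and assume that
\[T_0=(\Phi_1(x)-c)R\big|_D\]
has a normal extension. If $\zeta\in\Sp x$ and $\Phi_w(\zeta)=c$, then $\re w\in\Z$.
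\end{thm}

\begin{proof}
Put $F(w)=\Phi_w(x)-c$ for $w\in\C$. This is an affine function of $x$ whose coefficients are entire in $w$. For $\xi\in D$ the function $\sigma\mapsto|R|^\sigma\xi$ is entire. Analytic continuation from $\sigma\in i\R$ gives, on $D$,
\begin{equation}\label{comm}
\begin{aligned}
R^{[n]}|R|^\sigma F(w)&=F(w+n+\sigma)R^{[n]}|R|^\sigma,\\
R^{[n]}|R|^\sigma F(w)^*&=F(w+n-\bar\sigma)^*R^{[n]}|R|^\sigma.
\end{aligned}
\end{equation}
Thus $T_0=F(1)R$ has the formal adjoint $T_0^+=F(-1)^*R^*$, and
\[T_0^+T_0=F(1)F(-1)^*|R|^2=T_0T_0^+.\]

Let $N$ be a normal extension of $T_0$. For $\xi\in D$ the projection of $N^*\xi$ onto $\cH$ is $T_0^+\xi$, and $\|N^*\xi\|=\|T_0\xi\|=\|T_0^+\xi\|$. Hence $N^*\xi=T_0^+\xi$.

The operator $F(1)$ is injective. Indeed, a vector $\xi$ in its kernel and the vector $R^{[iy]}\xi$, for small $y\neq0$, belong to different eigenspaces of $x$. They are orthogonal, and letting $y\to0$ we get $\xi=0$. As $D$ is a core for $x$, it follows that $T_0D=F(1)D$ is dense in $\cH$. So $\cH\perp\ker N$, and we may assume that $N$ is injective.

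For $n\in\Z$, $0\leq\re\sigma\leq1$ and $\xi\in D$ define
\[V_n(\sigma)\xi=N^{[n]}|N|^\sigma R^{[-n]}|R|^{-\sigma}\xi.\]
By \eqref{comm},
\[NR^{[-n]}|R|^{-\sigma}\xi=R^{[1-n]}|R|^{1-\sigma}F(n+\sigma-1)\xi.\]
This is an entire function of $\sigma$, of at most exponential growth in the strip $0\le\re\sigma\le1$. Therefore $V_n(\sigma)\xi$ is continuous on the strip, holomorphic inside it, and of at most exponential growth.

Let $w=n+iy$. The operator $V_n(iy)=N^{[w]}R^{[-w]}$ is an isometry. On $D$ we have
\begin{align*}
V_{n+1}(1+iy)&=N^{[w]}\,NR^{-1}\,R^{[-w]}=N^{[w]}F(1)R^{[-w]}=V_n(iy)F(w+1),\\
V_{n-1}(1+iy)&=N^{[w]}\,N^*(R^*)^{-1}R^{[-w]}=N^{[w]}F(-1)^*R^{[-w]}=V_n(iy)F(w-1)^*.
\end{align*}
Shifting $n$, we obtain two expressions for the same boundary value:
\begin{equation}\label{bdry}
V_n(1+iy)=V_{n-1}(iy)F(n+iy)=V_{n+1}(iy)F(n+iy)^*.
\end{equation}
The three lines theorem, applied to $e^{\sigma^2}V_n(\sigma)\xi$, now gives
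\begin{equation}\label{bound}
\|V_n(\sigma)\xi\|\leq C_{n,\sigma}\big(\|\xi\|+\|x\xi\|\big)\qquad(\xi\in D).
\end{equation}
We claim that throughout the strip, for $\xi\in D$,
\begin{gather}
V_{n-1}(\sigma)F(n+\sigma)\xi=V_{n+1}(\sigma)F(n-\bar\sigma)^*\xi,\label{idA}\\
\langle V_{n+1}(\sigma)\xi,V_{n+2}(1-\bar\sigma)\xi\rangle=\langle\xi,F(n+2-\bar\sigma)\xi\rangle.\label{idB}
\end{gather}
All four expressions are continuous on the strip and holomorphic inside it. For $\sigma=iy$ both identities follow from \eqref{bdry}. This proves the claim.

Suppose now that $\zeta\in\Sp x$ and $\Phi_{n+\sigma}(\zeta)=c$, where $n\in\Z$ and $0<\re\sigma<1$. Put $f(w)=\Phi_w(\zeta)-c$. The points $n-\bar\sigma$ and $n+2-\bar\sigma$ differ from $n+\sigma$ by real numbers of modulus strictly between $0$ and $2$. By our assumptions on the flow and on $c$,
\[f(n+\sigma)=0,\qquad f(n-\bar\sigma)\neq0,\qquad f(n+2-\bar\sigma)\neq0.\]
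Since $D$ is a core for $x^2$, there are unit vectors $\xi_k\in D$ such that $(x-\zeta)\xi_k\to0$ in the graph norm of $x$. By normality of $x$, also $(x-\zeta)^*\xi_k\to0$ in this norm. By \eqref{bound}, the left hand side of \eqref{idA} with $\xi=\xi_k$ tends to zero, while the right hand side equals
\[\overline{f(n-\bar\sigma)}\,V_{n+1}(\sigma)\xi_k+o(1).\]
Hence $V_{n+1}(\sigma)\xi_k\to0$. Using \eqref{bound} once more, we see that the left hand side of \eqref{idB} tends to zero. Its right hand side tends to $\overline{f(n+2-\bar\sigma)}\neq0$, a contradiction.
\end{proof}

For the terms \emph{Weyl system} and \emph{Gaussian domain} used below, see the appendix.

\begin{cor}\label{sum}
Let $\hbar$ satisfy \eqref{branch}, and let $R,S$ be normal injective operators on $\cH\neq\{0\}$ with $R^{[w]}SR^{[-w]}=e^{\hbar w}S$ for $w\in\Lambda$. Let $\cD$ be the Gaussian domain of a Weyl system which contains $R^{[w]}$ and $S^{[w]}$. If $(R+S)|_{\cD}$ has a normal extension, then:
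\begin{itemize}
\item[1.] $\re(2\pi i/\hbar)\in\Z$;
\item[2.] if a unitary $\Theta$ satisfies $\Theta R\Theta^*=R$ and $\Theta S\Theta^*=e^{\hbar v}S$ with $v\in\C$, then $\re v\in\Z$.
\end{itemize}
\end{cor}

\begin{proof}
We have $R^{[w]}S^{[w']}R^{[-w]}=e^{i\im(\hbar ww')}S^{[w']}$. Consequently
\[x^{[w]}=e^{-\frac i2\im(\hbar w^2)}S^{[w]}R^{[-w]}\]
is a representation of $\Lambda$. It defines a normal injective operator $x$ with $R^{[w]}xR^{[-w]}=e^{\hbar w}x$. For $\xi\in\cD$ and $\sigma\in i\R$ the definition reads
\[S^{[1]}|S|^\sigma\xi=e^{(\hbar(1+\sigma)^2-\bar\hbar(1-\sigma)^2)/4}\,x^{[1]}|x|^\sigma R^{[1]}|R|^\sigma\xi.\]
Both sides are entire in $\sigma$ by Lemma \ref{gauss}. At $\sigma=1$ we get $S\xi=e^\hbar xR\xi$, so $R+S=(e^\hbar x+1)R$ on $\cD$. By Lemmas \ref{gauss} and \ref{core}, Theorem \ref{quant} applies with $c=-1$.

Take $\zeta\in\Sp x$, $\zeta\neq0$. The solutions of $e^{\hbar w}\zeta=-1$ form a coset of $(2\pi i/\hbar)\Z$, and all of them have integer real part. This proves 1. In the situation of 2 we have $\Theta x\Theta^*=e^{\hbar v}x$, so $e^{\hbar v}\zeta\in\Sp x$. Replacing $\zeta$ by this point shifts the solutions by $-v$, which proves 2.
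\end{proof}

\subsection{Tensor products}
Throughout this subsection $(\alpha,\gamma,\delta)$ is a regular triple on $\cH$ and
\[T=\gamma\ot\alpha+\delta\ot\gamma,\qquad\Dom T=\Dom(\gamma\ot\alpha)\cap\Dom(\delta\ot\gamma).\]

\begin{prop}\label{pI}
In type $\mathrm I(q,t)$, assume that $T$ has a normal extension. Then either $q=1$, or $q>0$ and $t=q^m$ for an odd integer $m$.
\end{prop}

\begin{proof}
Let $q\neq1$, so that \eqref{branch} holds. The kernels of $\alpha$ and $\delta$ are invariant under $\gamma^{[w]}$. We restrict $R=\gamma\ot\alpha$ and $S=\delta\ot\gamma$ to $(\ker\delta)^\perp\ot(\ker\alpha)^\perp$, where they are normal and injective. On $(\ker\alpha)^\perp$ we have
\[\gamma^{[w']}\alpha^{[w]}\gamma^{[-w']}=e^{-\frac i2\im(\hbar ww'-\tau w\bar w')}\alpha^{[w]}.\]
Read in the opposite direction, this says that $\alpha^{[w]}\gamma\alpha^{[-w]}=e^{(\hbar w+\tau\bar w)/2}\gamma$. Therefore $R^{[w]}SR^{[-w]}=e^{\hbar w}S$, and Corollary \ref{sum} applies.

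The unitary $\gamma^{[w]}\ot1$ commutes with $R$ and multiplies $S$ by $\theta(w)$. Hence
\[\tfrac12\re\Big(w-\frac\tau\hbar\bar w\Big)\in\Z\qquad\text{for all }w\in\Lambda.\]
Taking $w\in i\R$ we see that $\tau/\hbar$ is real, and taking $w=1$ that it is an odd integer $m$. So $\hbar=\tau/m$ is real and $t=q^m$.
\end{proof}

\begin{prop}\label{pIII}
In type $\mathrm{III}(s)$ the operator $T$ has no normal extension.
\end{prop}

\begin{proof}
The multipliers of $W'$ and $W$ cancel, so $\zeta\mapsto W'_\zeta\ot W_\zeta$ is a representation of $\C$. It has the form $e^{i\im(\zeta x)}$ with a normal operator $x$. Put $R=\gamma\ot\gamma$. By Definition \ref{reg},
\[R^{[w]}xR^{[-w]}=x-w,\qquad(U\ot1)x(U\ot1)^*=x-\tfrac12.\]
Let $D$ be the algebraic tensor product of the Gaussian domains of the Weyl systems $\gamma^{[w]}W'_\zeta$ and $\gamma^{[w]}W_\zeta$. By Lemmas \ref{gauss} and \ref{core} it is as required in Theorem \ref{quant}. It lies in $\Dom T$, and on it $x=z'\ot1+1\ot z$. Thus, by \eqref{comm},
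\[T|_D=Rx=(x-2)R=(\Phi_1(x)-1)R,\qquad\Phi_w(\zeta)=\zeta-w.\]
If $T$ had a normal extension, Theorem \ref{quant} would give $\re\zeta\in\Z$ for all $\zeta\in\Sp x$. This is impossible, since $\Sp x$ is non-empty and invariant under the shift by $\frac12$.
\end{proof}

\begin{prop}\label{pII}
In type $\mathrm{II}(q,s)$ with $q<1$ and $s>0$, the closure of $T$ is not normal.
\end{prop}

\begin{proof}
Rescaling $\gamma$ only rescales $T$, so we may assume that $s=1-q^2$. Let $\alpha=Z|\alpha|$ be the polar decomposition. The first condition of Definition \ref{reg} says that $|\alpha|$ strongly commutes with $\gamma$, that $ZU=UZ$, and that $|\gamma|Z=q^{-1}Z|\gamma|$. Let $B$ be the self-adjoint operator $|\alpha|^2|\gamma|^{-2}-1$. The second condition reads $\alpha\alpha^*=|\gamma|^2(B+q^2)$. Hence $B\geq-q^2$, the operator $Z$ is an isometry, and the identity $\alpha\alpha^*Z=Z\alpha^*\alpha$ becomes $BZ=q^2ZB$.

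Choose a non-zero joint spectral subspace $\cH_0$ of $|\gamma|$ and $B$ on which $B$ is bounded and $r\leq|\gamma|<r/q$ for some $r>0$. The spaces $Z^n\cH_0$, $n\geq0$, are mutually orthogonal. On $\cH_0$ put $b_n=(1+q^{2n}B)^{1/2}$. Then
\[\alpha^*Z^{n+1}\eta=q^{-n}Z^nb_n|\gamma|\eta\qquad(\eta\in\cH_0).\]
The same construction applied to $\delta^*$ gives $Z'$, $\cH_0'$ and $b_m'$, with $\delta^*Z'^m\eta=q^{-m}Z'^{m+1}b'_m|\gamma|\eta$.

On $\cH_0'\ot\cH_0$ we have the commuting, bounded, invertible normal operators
\[U_1=U\ot1,\qquad U_2=1\ot U,\qquad\rho=|\gamma|\ot|\gamma|,\]
as well as $b'_m$ on the first leg and $b_n$ on the second. The isometries $j_{m,n}=Z'^m\ot Z^n$, defined on this space, have mutually orthogonal ranges. With $R=\gamma\ot\alpha$ and $S=\delta\ot\gamma$ we get, for $n\ge1$,
\[R^*j_{m,n}\eta=q^{1-m-n}j_{m,n-1}U_1^*b_{n-1}\rho\eta,\qquad S^*j_{m,n}\eta=q^{-m-n}j_{m+1,n}U_2^*b'_m\rho\eta.\]
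For $d=0,1$ choose $\eta^d_1\in\cH_0'\ot\cH_0$ and define
\[\eta^d_{m+1}=-qU_1U_2^*\,b'_mb_{m+d}^{-1}\,\eta^d_m.\]
Both $b_m$ and $b'_m$ are $1+O(q^{2m})$. Hence $\eta^d_m=(-qU_1U_2^*)^{m-1}c^d_m\eta_1^d$, where $c^d_m$ converges in norm to an invertible operator $c^d$. In particular the vectors $\xi^d_k=\sum_{m=1}^kj_{m,m+d}\eta^d_m$ converge to a vector $\xi^d$. The recursion makes the following sum telescope:
\begin{equation}\label{tel}
T^*\xi^d_k=\psi^d+\omega^d_k,\qquad\psi^d=R^*j_{1,1+d}\eta_1^d,\qquad\omega^d_k=S^*j_{k,k+d}\eta^d_k.
\end{equation}
For $\varphi\in\Dom T$ we have $\langle\varphi,\omega^d_k\rangle=\langle S\varphi,j_{k,k+d}\eta_k^d\rangle\to0$. So $\xi^d\in\Dom T^*$ and $T^*\xi^d=\psi^d$.

Suppose that $\overline T$ is normal. Then $\xi^0\in\Dom T^*=\Dom\overline T$, and \eqref{tel} gives
\[\langle\xi^0,\omega^1_k\rangle=\langle\overline T\xi^0,\xi^1_k\rangle-\langle\xi^0,\psi^1\rangle\longrightarrow\langle\overline T\xi^0,\xi^1\rangle-\langle\xi^0,T^*\xi^1\rangle=0.\]
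On the other hand,
\[\langle\xi^0,\omega^1_k\rangle=q^{-2k-1}\langle\eta^0_{k+1},U_2^*b'_k\rho\eta^1_k\rangle\longrightarrow-q^{-2}\langle U_1c^0\eta_1^0,\rho c^1\eta_1^1\rangle.\]
This limit is non-zero for suitable $\eta^0_1$ and $\eta^1_1$, a contradiction.
\end{proof}

\begin{prop}\label{pIV}
In type $\mathrm{IV}$ the closure of $T$ is not normal.
\end{prop}

\begin{proof}
Put $\rho=|\gamma|\ot|\gamma|$ and $P=p'\ot1\dotplus1\ot p$. Let $D$ be the algebraic tensor product $D(p',b')\ot D(p,b)$, and let $\Pi=\rho^{1/2}P\rho^{1/2}|_D$.

Suppose that $\overline T$ is normal. It commutes with $U\ot U$, so $N=(U\ot U)^*\overline T$ is normal too. On $D$ we have $N=i\Pi+C$ and $N^*=-i\Pi+C$ with a symmetric operator $C$. Hence $\im N$ is a self-adjoint extension of $\Pi$ acting on $\cH\ot\cH$. We show that there is no such extension.

We have $e^{iyP}\rho e^{-iyP}=e^{2y}\rho$. By the Stone-von Neumann theorem we may identify $\cH\ot\cH$ with $L^2(\R_+,dv)\ot\mathcal K$, for some $\mathcal K\neq\{0\}$, in such a way that
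\[\rho=v^{-1},\qquad P=2iv^{1/2}\partial_vv^{1/2}.\]
Then $\Pi$ acts as $2i\partial_v$. The space $D$ is invariant under $e^{iyP}$ and $\rho^{iy}$, and by Lemma \ref{core} it is a core for $P$. Let $g\in C_c^\infty(\R_+)$ and $\xi\in D$. Write $g(\rho)\xi=\int\hat g(y)\rho^{iy}\xi\,dy$ with a Schwartz function $\hat g$. Since $\|\Pi\rho^{iy}\xi\|=O(1+|y|)$, we get $g(\rho)\xi\in\Dom\overline\Pi$. The operator $\partial_vg(\rho)$ is bounded relative to $P$, so $g(\rho)\Dom P\subset\Dom\overline\Pi$.

Thus $\overline\Pi$ extends the closure of $2i\partial_v$ on $C_c^\infty(\R_+)\ot\mathcal K$. Exactly one deficiency index of that operator is zero, so it has no self-adjoint extension on the same space.
\end{proof}

\section{Von Neumann algebra level}\label{vn}

\subsection{Realizations}
\begin{defin}\label{real}
A \emph{realization} of a quantum Lorentz group is a locally compact quantum group $(M,\Delta)$, together with closed operators $u_{ij}$ affiliated with $M$ and generating it, such that:
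\begin{itemize}
\item[1.] in some faithful normal representation of $M$, the $u_{ij}$ and their adjoints satisfy the defining relations on a dense invariant domain, and $(\alpha,\gamma,\delta)$ is a regular triple;
\item[2.] $\Delta(u_{ij})=u_{i1}\ot u_{1j}\dotplus u_{i2}\ot u_{2j}$ for all $i,j$.
\end{itemize}
\end{defin}

The quantum groups of \cite{Kasp}, \cite{HL} and \cite{PW} are constructed on the $\mathrm C^*$-algebra level. Their von Neumann algebras give realizations of $\mathrm I(1,t)$, $\mathrm{II}(1,s)$ and $\mathrm{II}(q,q^2-1)$ respectively.

We also need the following facts. For $0<q<1$, the double group built over $E_q(2)$ is a realization $(M,\Delta)$ of $\mathrm I(q,t_0)$ \cite{WZ92}. Here $t_0$ is $q$ or $q^{-1}$ according to the ordering of the basis, and either will do. Its Haar weights exist by \cite{Baaj} and \cite{BV}. The circle in $E_q(2)$ and the subgroup $\Z$ in the dual of $E_q(2)$ together form the closed subgroup of matrices $\diag(\lambda,\lambda^{-1})$ with $|\lambda|\in q^{\Z/2}$. The left and right translations by these matrices are commuting automorphisms $l_\lambda,r_\lambda$ of $M$, and
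\begin{equation}\label{trans}
\begin{gathered}
l_\lambda(u_{ij})=\lambda^{\ep_i}u_{ij},\qquad r_\lambda(u_{ij})=\lambda^{\ep_j}u_{ij},\\
\Delta l_\lambda=(l_\lambda\ot\id)\Delta,\qquad\Delta r_\lambda=(\id\ot r_\lambda)\Delta,\qquad(r_\lambda\ot\id)\Delta=(\id\ot l_\lambda)\Delta.
\end{gathered}
\end{equation}

\subsection{The curves $t=q^m$}
We deform $(M,\Delta)$ along this subgroup. The construction is an instance of Rieffel deformation in the sense of \cite{Kasp} and \cite{FV}. We carry it out by hand in order to keep track of the generators.

\begin{thm}\label{exist}
If $q>0$, $q\neq1$ and $m$ is odd, then $\mathrm I(q,q^m)$ has a realization.
\end{thm}

\begin{proof}
Replacing $u$ by $\bar u$ takes a realization of $\mathrm I(q,t)$ to one of $\mathrm I(q^{-1},t^{-1})$, so we may assume that $q<1$. Choose $\mu\in q^{\Z/2}$ with $t_0\mu^{-4}=q^m$. Let $X,Y\in M\rtimes\Z^2$ be the canonical commuting unitaries implementing $l_\mu$ and $r_\mu$. The torus $\mathbb T^2$ acts on the crossed product by $l$ and $r$, fixing $X$ and $Y$. Let $M_{a,b}\subset M$, $a,b\in\Z$, be its spectral subspaces. Define $\tilde M$ as the weakly closed span of the spaces $M_{a,b}X^aY^{-b}$, and put
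\[\tilde u_{ij}=u_{ij}X^{\ep_i}Y^{-\ep_j}.\]
Then $\tilde M$ is a von Neumann algebra. The phases of the $u_{ij}$ and the bounded functions of the $|u_{ij}|$ generate a weakly dense $*$-subalgebra of $M$ which is spanned by homogeneous elements and invariant under $l_\mu$ and $r_\mu$. It follows that the $\tilde u_{ij}$ generate $\tilde M$.

\emph{Relations.} Conjugation by $X^{\ep_i}Y^{-\ep_j}$ multiplies both $u_{kl}$ and $u_{kl}^*$ by $\mu^{\ep_i\ep_k-\ep_j\ep_l}$. This factor is symmetric in the two pairs of indices, and it equals $1$ for the pairs $(\alpha,\delta)$ and $(\beta,\gamma)$. Hence the $\tilde u_{ij}$ satisfy \eqref{relI} with the same $q$ and with $t=t_0\mu^{-4}$. For the invariant domain we take, in the regular representation of the crossed product, the finitely supported functions from $\Z^2$ to the old domain.

Further, $|\tilde\gamma|=|\gamma|$ and $\Ph\tilde\gamma=(\Ph\gamma)X^{-1}Y^{-1}$. Conjugation by $\tilde\gamma^{[w]}$ therefore multiplies $\tilde\delta$ by $\theta(w)\mu^{2\bar w}$, and $\tilde\alpha$ by the inverse of this number. So the new triple is regular.

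\emph{Comultiplication.} Extend $\Delta$ to the crossed product by $X\mapsto X\ot1$ and $Y\mapsto1\ot Y$, and call the extension $\Delta_0$. It is a normal embedding, because the tensor square of the canonical expectation onto $M$ is faithful and intertwines $\Delta_0$ with $\Delta$. By \eqref{trans}, the unitary $K=Y^{-1}\ot X$ commutes with $\Delta(M)$. It also commutes with each $u_{ik}\ot u_{kj}$.

Represent the crossed product so that the circle action $r$ is implemented by unitaries $\sum_n\lambda^nP_n$, and put
\[\Omega=\sum_{n\in\Z}K^n(P_n\ot1),\qquad\tilde\Delta(x)=\Omega\Delta_0(x)\Omega^*\quad(x\in\tilde M).\]
If $y$ commutes with $K$ and has weight $n$ for $r\ot\id$, then $\Omega y\Omega^*=yK^n$. Applying this to the two summands of $\Delta(u_{ij})$ we get
\[\tilde\Delta(\tilde u_{ij})=\tilde u_{i1}\ot\tilde u_{1j}\dotplus\tilde u_{i2}\ot\tilde u_{2j}.\]
In particular $\tilde\Delta$ maps $\tilde M$ into $\tilde M\ot\tilde M$. For $x\in M_{a,b}$ let $\Delta(x)_n$ be the Fourier coefficients of $\Delta(x)$ with respect to $r\ot\id$. Then
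\begin{equation}\label{four}
\tilde\Delta(xX^aY^{-b})_n=\Delta(x)_n\,(X^aY^{-n}\ot X^nY^{-b}).
\end{equation}
By \eqref{four}, the two iterated comultiplications of $xX^aY^{-b}$ have the same Fourier coefficients. Thus $\tilde\Delta$ is coassociative.

\emph{Haar weights.} Let $\varphi$ be the left Haar weight of $M$. Translations multiply $\varphi$ by positive constants, so $\varphi$ is $\mathbb T^2$-invariant. The average $\E$ over $\mathbb T^2$ maps both $M$ and $\tilde M$ onto $M_{0,0}$. Hence $\tilde\varphi=\varphi\circ\E$ is a normal semifinite faithful weight on $\tilde M$.

Let $y\in\tilde M$ be a finite sum of homogeneous elements with $\tilde\varphi(y^*y)<\infty$. Then $y^*y=\sum x_{a,b}X^aY^{-b}$ with $\varphi$-integrable $x_{a,b}\in M_{a,b}$. By \eqref{four},
\[(\id\ot\E)\tilde\Delta(y^*y)=\sum_a(\id\ot\E)\Delta(x_{a,0})\,(X^a\ot1).\]
Applying $\id\ot\varphi$ we get $\sum_a\varphi(x_{a,0})X^a$, which equals $\varphi(x_{0,0})1=\tilde\varphi(y^*y)1$. By Fej\'er's theorem such elements $y$ form a core for the GNS map of $\tilde\varphi$. GNS maps of normal weights are closed, so $(\id\ot\tilde\varphi)\tilde\Delta(y^*y)=\tilde\varphi(y^*y)1$ whenever the right hand side is finite. Thus $\tilde\varphi$ is left invariant. The right Haar weight is obtained in the same way.
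\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Cases (a), (c) and (d) are the known realizations recalled after Definition \ref{real}, with $s$ rescaled in (d). Case (b) is Theorem \ref{exist}. In any realization the operator $\gamma\ot\alpha\dotplus\delta\ot\gamma=\Delta(\gamma)$ is normal. Propositions \ref{pI}--\ref{pIV} show that this fails in all other cases, and they also give the last assertion.
\end{proof}

\subsection{Other groups}
The quantum $az+b$ group has normal generators $a,b$ with $ab=e^{2\hbar}ba$, $ab^*=b^*a$ and $\Delta(b)\supset a\ot b+b\ot1$. It was constructed in \cite{Wor01} and \cite{Sol} for values of $\hbar$ such that $\re(2\pi i/\hbar)$ is an even integer. Apart from the parity, this restriction cannot be removed.

\begin{cor}
Let $\hbar$ satisfy \eqref{branch}. Let $a,b$ be normal injective operators on $\cH\neq\{0\}$ with $a^{[w]}ba^{[-w]}=e^{\hbar w}b$. If $a\ot b+b\ot1$ has a normal extension, then $\re(2\pi i/\hbar)\in\Z$.
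\end{cor}

\begin{proof}
Apply Corollary \ref{sum} to $R=a\ot b$ and $S=b\ot1$.
\end{proof}

Finally, consider the standard deformation \cite{FRT} of $SL(n,\C)$ or $GL(n,\C)$, made into a $*$-algebra by letting every $u_{ij}$ commute with every $u_{kl}^*$. The entries $a_k=u_{nk}$ of the last row $q$-commute, as do the entries $b_k=u_{k1}$ of the first column. The element $\Delta(u_{n1})=\sum_ka_k\ot b_k$ is normal. The next theorem shows that for $q=e^\hbar\neq1$ this deformation has no realization with the relations in Weyl form.

\begin{thm}
Let $n\geq2$ and let $\hbar$ satisfy \eqref{branch}. Let $a_1,\dots,a_n,b_1,\dots,b_n$ be normal injective operators on $\cH\neq\{0\}$ such that
\[a_k^{[w]}a_la_k^{[-w]}=e^{\hbar w/2}a_l,\qquad b_k^{[w]}b_lb_k^{[-w]}=e^{\hbar w/2}b_l\qquad(k<l,\ w\in\Lambda).\]
Then $\sum_ka_k\ot b_k$ has no normal extension.
\end{thm}

\begin{proof}
Put $R_k=a_k\ot b_k$. Conjugation by $R_k^{[w]}$ multiplies $R_l$ by $e^{\hbar w}$ if $k<l$, and by $e^{-\hbar w}$ if $k>l$. Let $\cD$ be the Gaussian domain of the Weyl system formed by all the $R_k^{[w]}$. Conjugation by $R_1^{[w]}R_2^{[-w]}$ preserves $\cD$, multiplies $R_1$ and $R_2$ by $e^{\hbar w}$, and fixes the other $R_k$. The function $|e^{\hbar w}|$ is unbounded on $\Lambda$. So if $\sum R_k$ has a normal extension, there is a sequence $\ep_j\to0$ such that each operator
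\[T_j=\Big(R_1+R_2+\ep_j\sum_{k\geq3}R_k\Big)\Big|_{\cD}\]
has a normal extension $N_j$.

Compress the spectral measures of the $N_j$ to $\cH\ot\cH$, and take a weak limit point $\mathcal E$ among the positive operator valued measures on the Riemann sphere. For $\xi\in\cD$ the fourth moments $\|T_j^2\xi\|^2$ are bounded. Hence $\mathcal E$ has no mass at infinity, and the moments of order at most two converge. With $T_0=(R_1+R_2)|_{\cD}$ this gives, for $\xi,\eta\in\cD$,
\[\int\zeta\,d\langle\mathcal E(\zeta)\xi,\eta\rangle=\langle T_0\xi,\eta\rangle,\qquad\int|\zeta|^2\,d\langle\mathcal E(\zeta)\xi,\xi\rangle=\|T_0\xi\|^2.\]
Let $N$ be the normal operator defined by the Naimark dilation of $\mathcal E$. The vector $N\xi$ projects onto $T_0\xi$ and has the same norm, so $N$ extends $T_0$. But $a_1^{[1]}\ot1$ commutes with $R_1$ and multiplies $R_2$ by $e^{\hbar/2}$. This contradicts point 2 of Corollary \ref{sum}.
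\end{proof}

\appendix
\section{Gaussian domains and cores}

A \emph{Weyl system} is a strongly continuous map $\pi$ from $\Z^a\times\R^b$ to the unitaries on $\cH$ such that $\pi(g)\pi(g')=e^{iB(g,g')}\pi(g+g')$ for a real bilinear form $B$. Its \emph{Gaussian domain} $\cD$ is the span of the vectors
\[\int_{\R^b}f(v)\,e^{-|v|^2+c\cdot v}\,\pi(n,v)\eta\,dv,\]
where $f$ is a polynomial, $c\in\C^b$, $n\in\Z^a$ and $\eta\in\cH$.

\begin{lem}\label{gauss}
The space $\cD$ is dense. For $\xi\in\cD$ the function $v\mapsto\pi(n,v)\xi$ extends to an entire function whose values and derivatives lie in $\cD$. In particular, if $e^{iyH}$ is a scalar multiple of $\pi(0,yv)$ for all $y\in\R$, then $\cD$ is invariant under $H$ and under $e^{\sigma H}$ for all $\sigma\in\C$.
\end{lem}

\begin{proof}
If $\xi\perp\cD$, then the Fourier transform of $e^{-|v|^2}\langle\pi(0,v)\xi,\xi\rangle$ vanishes, so $\xi=0$. Applying $\pi(n',v')$ to one of the spanning vectors replaces $n$ by $n+n'$, translates the scalar integrand by $v'$, and multiplies it by the exponential of a polynomial which is affine in $v$. The result is entire in $v'$ and has the same form for complex $v'$.
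\end{proof}

\begin{lem}\label{core}
Let $x$ be normal, let $g$ be a Borel function, and let $D\subset\Dom g(x)$ be dense in $\cH$. Assume that $D$ is invariant under all $e^{i\im(\zeta x)}$, $\zeta\in\C$, or that $x$ is injective and $D$ is invariant under all $x^{[w]}$, $w\in\Lambda$. Then $D$ is a core for $g(x)$.
\end{lem}

\begin{proof}
Let $\eta\in\Dom g(x)$ be orthogonal to $D$ in the graph scalar product, and let $\mathcal E$ be the spectral measure of $x$. For $\xi\in D$ the finite measure $(1+|g|^2)\,d\langle\mathcal E\xi,\eta\rangle$ has zero Fourier transform, additive or multiplicative respectively. So it vanishes, and $\langle\xi,\eta\rangle=0$. Hence $\eta=0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Baaj} S.~Baaj, Repr\'esentation r\'eguli\`ere du groupe quantique des d\'eplacements de Woronowicz, \emph{Ast\'erisque} 232 (1995), 11--48.
\bibitem{BV} S.~Baaj, S.~Vaes, Double crossed products of locally compact quantum groups, \emph{J. Inst. Math. Jussieu} 4 (2005), 135--173.
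\bibitem{BGNT} P.~Bieliavsky, V.~Gayral, S.~Neshveyev, L.~Tuset, Quantization of subgroups of the affine group, \emph{J. Funct. Anal.} 280 (2021), 108844.
\bibitem{DJM} K.~De Commer, G.~Janssens, W.~Malfait, Haar measure for totally positive split real semisimple quantum groups of classical type, arXiv:2610.13213.
\bibitem{EK} P.~Etingof, D.~Kazhdan, Quantization of Lie bialgebras, I, \emph{Selecta Math.} 2 (1996), 1--41.
\bibitem{FV} P.~Fima, L.~Vainerman, Twisting and Rieffel's deformation of locally compact quantum groups. Deformation of the Haar measure, \emph{Comm. Math. Phys.} 286 (2009), 1011--1050.
\bibitem{Kasp} P.~Kasprzak, Rieffel deformation via crossed products, \emph{J. Funct. Anal.} 257 (2009), 1288--1332.
\bibitem{HL} P.~Kasprzak, The Heisenberg-Lorentz quantum group, \emph{J. Noncommut. Geom.} 4 (2010), 577--611.
\bibitem{KK} E.~Koelink, J.~Kustermans, A locally compact quantum group analogue of the normalizer of $SU(1,1)$ in $SL(2,\C)$, \emph{Comm. Math. Phys.} 233 (2003), 231--296.
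\bibitem{KV} J.~Kustermans, S.~Vaes, Locally compact quantum groups in the von Neumann algebraic setting, \emph{Math. Scand.} 92 (2003), 68--92.
\bibitem{PW} P.~Podle\'s, S.L.~Woronowicz, Quantum deformation of Lorentz group, \emph{Comm. Math. Phys.} 130 (1990), 381--431.
\bibitem{PW2} P.~Podle\'s, S.L.~Woronowicz, On the classification of quantum Poincar\'e groups, \emph{Comm. Math. Phys.} 178 (1996), 61--82.
\bibitem{FRT} N.Yu.~Reshetikhin, L.A.~Takhtadzhyan, L.D.~Faddeev, Quantization of Lie groups and Lie algebras, \emph{Leningrad Math. J.} 1 (1990), 193--225.
\bibitem{Sol} P.M.~So\l tan, New quantum ``$az+b$'' groups, \emph{Rev. Math. Phys.} 17 (2005), 313--364.
\bibitem{Wor91} S.L.~Woronowicz, Unbounded elements affiliated with $\mathrm C^*$-algebras and non-compact quantum groups, \emph{Comm. Math. Phys.} 136 (1991), 399--432.
\bibitem{Wor92} S.L.~Woronowicz, Operator equalities related to the quantum $E(2)$ group, \emph{Comm. Math. Phys.} 144 (1992), 417--428.
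\bibitem{Wor01} S.L.~Woronowicz, Quantum ``$az+b$'' group on complex plane, \emph{Internat. J. Math.} 12 (2001), 461--503.
\bibitem{WZ92} S.L.~Woronowicz, S.~Zakrzewski, Quantum Lorentz group having Gauss decomposition property, \emph{Publ. RIMS} 28 (1992), 809--824.
\bibitem{WZ} S.L.~Woronowicz, S.~Zakrzewski, Quantum deformations of the Lorentz group. The Hopf $*$-algebra level, \emph{Compositio Math.} 90 (1994), 211--243.
\bibitem{Zak} S.~Zakrzewski, Poisson structures on the Lorentz group, \emph{Lett. Math. Phys.} 32 (1994), 11--23.
\end{thebibliography}
\end{document}
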